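\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\gr{\operatorname{gr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\id{\operatorname{id}}
\newcommand\TT{\mathcal T}
\newcommand\NN{\mathcal N}
\newcommand\FF{\mathcal F}
\newcommand\RR{\mathcal R}
\newcommand\one{\mathbf 1}
\newcommand\lk[1]{\mathbf{#1}}
\newcommand\tE{\widetilde E}
\newcommand\bE{\overline E}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{Rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Twisting algebras -- which presentations occur]
{Twisting algebras using non-commutative torsors -- Which presentations occur}
\author{Claude}
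\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Presentation Theorem of Guillot, Kassel and Masuoka gives generators and relations for a comodule algebra twisted by a two-cocycle. We prove a converse, for arbitrary torsors over a field: it is a necessary and sufficient condition for two presentations to be twists of each other. We also find all twists of a Koszul Artin--Schelter regular algebra under affine coactions. Every PBW deformation occurs; in particular the enveloping algebra of any finite-dimensional Lie algebra is a cocycle twist of a polynomial algebra. Without either Koszulity or regularity, the twisting problem is undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout the paper $k$ is a field.

In algebraic geometry one knows exactly what twisting can achieve. Two graded algebras, finitely generated in degree one, are twists of each other by a torsor for a group scheme if and only if they become isomorphic over~$\bar k$.

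The non-commutative situation is much richer. Here the group is replaced by a Hopf algebra~$H$ and the torsor by an $H$-Galois object; the cleft Galois objects are those coming from two-cocycles~$\sigma$. Let $M$ be an $H$-comodule and $R$ a subcomodule of the tensor algebra~$T(M)$. The Presentation Theorem of Guillot, Kassel and Masuoka \cite[Th.~3.3]{GKM} states that
\[
{}_\sigma\bigl(T(M)/(R)\bigr)\cong T({}_\sigma M)/(\xi_\infty^{-1}(R))\,,
\]
where $\xi_\infty$ sends a tensor to the twisted product of its factors. In this way the quantum affine spaces are obtained from the polynomial algebras. The theorem takes $H$ and $\sigma$ as given, and does not say which presentations can appear on the right-hand side.

For graded algebras and arbitrary torsors, this is the problem of describing the quantum-symmetric equivalence classes, posed by Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite[Goal~B]{HNUVVW}. The best answer we know of is due to these authors and rests on work of Raedschelders and Van den Bergh~\cite{RV}: the Koszul Artin--Schelter regular algebras of a given dimension form one class (see Theorem~\ref{thm-graded}). Beyond this case, one can reduce the problem to the non-vanishing of a universal algebra \cite{Bi,RV2,HNVVW}, which is then the main difficulty.

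Our aim is to complete the Presentation Theorem by a converse, valid for all finitely generated algebras, graded or not, and for all torsors, cleft or not.

Section~\ref{sec-prelim} recalls the facts on torsors that we need, and explains how to produce a torsor from a matrix with non-commuting entries.

Section~\ref{sec-converse} contains the converse (Theorem~\ref{thm-main}). Copies of the relations can be assembled into planar diagrams, and these define systems of linear equations over~$k$. Two presentations are twists of each other if and only if the same systems are solvable. They are cocycle twists of each other if and only if the systems have the same ranks. This may be compared with the theorem of Man\v{c}inska and Roberson~\cite{MR}, which characterizes quantum isomorphism of graphs by planar homomorphism counts. No positivity or semisimplicity is available here, and the proof is different.

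In Section~\ref{sec-affine} we return to the affine space, and allow coactions that are affine rather than linear. We prove that a filtered algebra $A$ is a cocycle twist of $\gr A$ whenever $\gr A$ is Koszul and Artin--Schelter regular, and we deduce the complete list of its twists (Theorems~\ref{thm-pbw} and~\ref{thm-affine}). This extends the classification of \cite{RV,HNUVVW} to inhomogeneous relations. For example, $U(\mathfrak g)$ is a cocycle twist of $S(\mathfrak g)$ for every finite-dimensional Lie algebra~$\mathfrak g$, in any characteristic and with no formal parameter. Beggs and Majid~\cite{BM} had studied $U(\mathfrak g)$ as a formal twist by a cochain that need not be a cocycle.

The criterion of Section~\ref{sec-converse} involves infinitely many systems, and one would like a finite one. In Section~\ref{sec-undecidable} we show that no effective criterion exists. The twisting problem is undecidable for Koszul algebras, for Artin--Schelter regular algebras of dimension three, and for finite-dimensional algebras (Theorem~\ref{thm-undecidable}). As in \cite{RV,HNVVW}, regularity includes no growth condition.

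Two restrictions should be noted. The theorem of~\cite{GKM} holds over any commutative ring, whereas we need a field. Also, the list in Section~\ref{sec-affine} concerns coactions that preserve the filtration; for other coactions we have only the general criterion.

\section{Preliminaries}\label{sec-prelim}

Comodules are left comodules. Antipodes are not assumed to be bijective.

\subsection{Torsors and fibre functors}

A \emph{torsor} for a Hopf algebra $H$ is a right $H$-Galois object~$\TT$. It is \emph{cleft} if it is isomorphic to ${}_\sigma H$ for a two-cocycle~$\sigma$. A \emph{fibre functor} is a $k$-linear exact faithful monoidal functor to finite-dimensional vector spaces. We use three standard results; see \cite[Th.~1.14 and~1.17]{Bi} and \cite[\S5.4]{EGNO}.

\begin{itemize}
\item[(T1)] (Ulbrich \cite{Ul}.) The functor $X\mapsto{}_\TT X=\TT\,\square_H X$ from comodules to vector spaces is exact, faithful and monoidal, and commutes with direct limits. It restricts to a fibre functor on finite-dimensional comodules, and every such fibre functor arises in this way.
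\item[(T2)] (Etingof and Gelaki \cite{EG}.) The torsor $\TT$ is cleft if and only if its fibre functor preserves dimensions.
\item[(T3)] An essentially small $k$-linear abelian rigid monoidal category with a fibre functor is equivalent to the category of finite-dimensional comodules over a Hopf algebra, with its forgetful functor.
\end{itemize}

If $A$ is a comodule algebra, then ${}_\TT A$ is an algebra. For $\TT={}_\sigma H$ it is the cocycle twist ${}_\sigma A$; see \cite[Rem.~1.1]{GKM}.

\subsection{Presentations}

A \emph{presentation} is a pair $P=(M,R)$, where $M$ is a finite-dimensional vector space and $R$ is any subspace of~$T(M)$. We put
\[
A(P)=T(M)/(R)\,,\qquad T_n(M)=\bigoplus_{j\le n}M^{\otimes j}\,,\qquad R_n=R\cap T_n(M)\,.
\]
We say that $H$ \emph{coacts} on $P$ if $M$ is an $H$-comodule and $R$ is a subcomodule. For a torsor~$\TT$, the monoidal structure in (T1) then gives an algebra isomorphism $\xi_\infty:T({}_\TT M)\to{}_\TT T(M)$, and we set
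\[
{}_\TT P=\bigl({}_\TT M,\ \xi_\infty^{-1}({}_\TT R)\bigr)\,.
\]
A presentation is a \emph{twist} of $P$ if, up to a linear isomorphism of the spaces of generators, it is of this form for some $H$, some coaction and some~$\TT$. It is a \emph{cocycle twist} of $P$ if $\TT$ can be chosen cleft.

\subsection{Links}

Let $Z$ be a non-zero algebra. A \emph{link} over $Z$ is a triple $\lk X=(X',X,u)$, where $X'$ and $X$ are finite-dimensional vector spaces and $u:X'\to Z\otimes X$ is linear. After choosing bases we view $u$ as a matrix, with $u(x'_i)=\sum_j u_{ij}\otimes x_j$. The link is \emph{square} if $\dim X'=\dim X$.

A morphism $(X',X,u)\to(Y',Y,v)$ is a pair of linear maps $(f',f)$ such that $vf'=(\id\otimes f)u$. Links form an abelian category, in which kernels and cokernels are computed on each side separately. It is monoidal: $\lk X\otimes\lk Y$ has the spaces $X'\otimes Y'$ and $X\otimes Y$ and the matrix $u\otimes v=(u_{ij}v_{lm})$.

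Writing out the definition of a dual, one finds that $\lk X$ has a dual $\lk X^\vee$, with evaluation $\lk X\otimes\lk X^\vee\to\one$, exactly when $u$ is invertible. Its matrix is then $(u^{-1})^t$. There is a dual ${}^\vee\lk X$ on the other side exactly when $u^t$ is invertible, and its matrix is $(u^t)^{-1}$. We call $\lk X$ \emph{rigid} if all its iterated duals on both sides exist. This property is unchanged when $u$ is replaced by~$u^t$.

\begin{lem}\label{lem-rigid}
Rigid links are closed under tensor products, duals, kernels, cokernels and extensions. On the category of rigid links, both $\lk X\mapsto X$ and $\lk X\mapsto X'$ are fibre functors.
\end{lem}

\begin{proof}
The assertion on tensor products and duals is formal. The matrix $u$ (resp.~$u^t$) is invertible if and only if the left (resp.\ right) $Z$-linear extension $Z\otimes X'\to Z\otimes X$ of $u$ is bijective. Each condition passes to kernels, cokernels and extensions. Dualizing exchanges kernels with cokernels and preserves extensions, so the argument can be repeated on all iterated duals.

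The two functors are exact and monoidal. They are faithful because $Z\otimes X'\cong Z\otimes X$ naturally and $Z\ne0$.
\end{proof}

The \emph{left support} of a subspace $W\subset X\otimes Y$ is the smallest $X_0\subset X$ such that $W\subset X_0\otimes Y$. The right support is defined similarly.

\begin{lem}\label{lem-support}
Let $\lk X$ and $\lk Y$ be rigid links and $\lk W\subset\lk X\otimes\lk Y$ a rigid sublink. The left support of~$W$, its right support and the space $\{x\in X\mid x\otimes Y\subset W\}$, each paired with its analogue for~$W'$, are rigid sublinks.
\end{lem}

\begin{proof}
They are respectively the image of $\lk W\otimes\lk Y^\vee\to\lk X$, the image of ${}^\vee\lk X\otimes\lk W\to\lk Y$, and the kernel of $\lk X\to((\lk X\otimes\lk Y)/\lk W)\otimes{}^\vee\lk Y$.
\end{proof}

We say that $P=(M,R)$ and $Q=(M',R')$ are \emph{linked} if over some non-zero algebra there is a rigid link $\lk M=(M',M,u)$ such that each pair $(R'_n,R_n)$ is a rigid sublink of~$T_n(\lk M)$. We write $\langle\lk M\rangle$ for the category of subquotients, taken among rigid links, of finite direct sums of tensor products of iterated duals of~$\lk M$.

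\begin{prop}\label{prop-link}
If $P$ and $Q$ are linked by~$\lk M$, then $Q$ is a twist of~$P$. If moreover all objects of $\langle\lk M\rangle$ are square, then $Q$ is a cocycle twist of~$P$.
\end{prop}

\begin{proof}
Apply (T3) to $\langle\lk M\rangle$ and the functor $\lk X\mapsto X$. We obtain a Hopf algebra coacting on~$P$. By (T1), the functor $\lk X\mapsto X'$ comes from a torsor~$\TT$. It sends $R_n\subset T_n(M)$ to $R'_n\subset T_n(M')$, so that ${}_\TT P\cong Q$. The last assertion is~(T2).
\end{proof}

\section{The presentation theorem \& its converse}\label{sec-converse}

\subsection{Networks}

Let $\NN$ be the $k$-linear additive monoidal category defined as follows. It is generated by objects $x^{(i)}$, where $x$ is one of the symbols $m,r_0,r_1,\dots$ and $i\in\mathbb Z$, and by morphisms
\[
\iota_n:r_n^{(0)}\to\bigoplus_{j\le n}(m^{(0)})^{\otimes j}\,,\qquad
x^{(i)}\otimes x^{(i+1)}\to\one\,,\qquad \one\to x^{(i+1)}\otimes x^{(i)}\,.
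\]
The only relations say that the last two morphisms make $x^{(i+1)}$ a dual of~$x^{(i)}$. Every object of $\NN$ has duals on both sides.

A morphism of $\NN$ will be called a \emph{network}. It is a matrix of linear combinations of planar diagrams, made of non-crossing strings and of boxes labelled~$\iota_n$.

A presentation $P=(M,R)$ defines a monoidal functor $F_P$ from $\NN$ to finite-dimensional vector spaces. It sends $m^{(i)}$ and $r_n^{(i)}$ to $M$ and $R_n$ for even~$i$, and to $M^*$ and $R_n^*$ for odd~$i$. It sends $\iota_n$ to the inclusion $R_n\subset T_n(M)$, and the other generators to the usual evaluations and coevaluations.

A \emph{planar system} is a pair of networks $f:X\to Y$ and $g:\one\to Y$. It is \emph{solvable for}~$P$ if the equation
\[
F_P(f)(v)=F_P(g)(1)
\]
has a solution $v\in F_P(X)$.

\begin{ex}
Bending one string of the quadratic component of $\iota_2$ gives a network whose value is the contraction $M^*\otimes R_2\to M$. Its rank is $2$ for the relation $xy-yx$, and $1$ for the relation~$xy$. So ranks of networks can distinguish Koszul algebras having the same Hilbert series.
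\end{ex}

\subsection{The universal link}

Fix presentations $P$ and~$Q$. Let $Z$ be the vector space spanned by the matrix coefficients of maps $u_X:F_Q(X)\to Z\otimes F_P(X)$, one for each object $X$ of~$\NN$, subject only to the linear relations
\begin{equation}\label{eq-coend}
u_Y\,F_Q(f)=(\id\otimes F_P(f))\,u_X\qquad(f:X\to Y)\,.
\end{equation}
This is the usual coend of Tannaka theory, as in \cite[\S2.4]{Bi} and \cite[\S5.3]{RV2}. The formula $u_{X\otimes Y}=u_X\otimes u_Y$ makes $Z$ an algebra whose unit is the coefficient of~$u_\one$. If $Z\neq0$, then
\[
\lk F(X)=(F_Q(X),F_P(X),u_X)
\]
is a monoidal functor from $\NN$ to links. Its values are rigid, since monoidal functors preserve duals. We must find out when $Z\ne0$, and when the links obtained are square.

For an object $Y$ of~$\NN$, let $\Lambda_Y$ be the image of $\End_\NN(Y)$ in $\End F_Q(Y)\times\End F_P(Y)$. It is a finite-dimensional algebra. If $Y=X\oplus X_1$, then any $\Lambda_Y$-linear map $\eta:F_Q(Y)\to F_P(Y)$ respects this decomposition, and we write $\eta_X$ for its first block.

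\begin{lem}\label{lem-finite}
For every $X$ there is an object $Y=X\oplus X_1$ with the following property. For each $\Lambda_Y$-linear map $\eta:F_Q(Y)\to F_P(Y)$ there is a linear form $\lambda$ on $Z$ such that $\eta_X=(\lambda\otimes\id)u_X$.
\end{lem}

\begin{proof}
The linear relations that hold in $Z$ among the coefficients of $u_X$ form a finite-dimensional space. Hence they follow from the relations~\eqref{eq-coend} for finitely many networks. Let $Y$ be the direct sum of $X$ and of the other sources and targets of these networks. The blocks of $\eta$ commute with these networks, so the entries of $\eta_X$ satisfy all the linear relations among the coefficients of~$u_X$. This defines $\lambda$ on the span of these coefficients, and we extend it arbitrarily.
\end{proof}

The next observation is familiar from the model theory of modules~\cite{Pr}.

\begin{lem}\label{lem-hom}
Let $L$ be a $\Lambda_Y$-module with basis $l_1,\dots,l_s$. There is a network $f_L$ with source $Y^{\oplus s}$ such that, for both $F=F_P$ and $F=F_Q$, the map $\eta\mapsto(\eta(l_j))_j$ identifies $\Hom_{\Lambda_Y}(L,F(Y))$ with $\ker F(f_L)$.
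\end{lem}

\begin{proof}
Choose finitely many $a_i\in\End_\NN(Y)$ whose images span~$\Lambda_Y$, and write $a_il_j=\sum_h c_{ij}^h\,l_h$. Let $f_L$ be the matrix of the equations $a_iv_j-\sum_h c_{ij}^h\,v_h=0$.
\end{proof}

\subsection{The general case}

We can now prove the main theorem. Part~(a) is \cite[Th.~3.3]{GKM} for cleft torsors; its extension to all torsors is formal and well known (compare \cite{CS,HNVVW}). The new statements are (b) and~(c).

\begin{thm}[Presentation Theorem, with Converse]\label{thm-main}
Let $P$ and $Q$ be presentations.
\begin{enumerate}
\item[(a)] If $H$ coacts on $P$ and $\TT$ is a torsor for~$H$, then ${}_\TT A(P)\cong A({}_\TT P)$.
\item[(b)] The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $Q$ is a twist of~$P$;
\item[(ii)] the same planar systems are solvable for $P$ and for~$Q$;
\item[(iii)] $P$ and $Q$ are linked.
\end{enumerate}
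\item[(c)] The presentation $Q$ is a cocycle twist of $P$ if and only if $\rk F_P(f)=\rk F_Q(f)$ for every network~$f$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Apply (T1) to the exact sequence of comodules
\[
T(M)\otimes R\otimes T(M)\to T(M)\to A(P)\to0\,.
\]

(b) Assume that $Q={}_\TT P$. In an expression for a network, raise all superscripts by $2N$ and replace each $\iota_n$ by its $2N$-fold transpose. This does not change its value under $F_P$ or~$F_Q$. So we need only consider networks written with non-negative superscripts. The corresponding duals exist for finite-dimensional comodules over any Hopf algebra. For such a network~$f$, therefore, $F_P(f)$ is a comodule map, and the fibre functor of $\TT$ sends it to~$F_Q(f)$. An exact faithful functor preserves and reflects inclusions between images. Thus (i) implies~(ii). If $\TT$ is cleft, the functor also preserves the dimensions of images, which proves one half of~(c).

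Assume (ii). Take $Y$ as in Lemma~\ref{lem-finite} for $X=\one$. Apply Lemma~\ref{lem-hom} to $L=F_Q(Y)$, with a basis such that $l_1=1\in F_Q(\one)$. The equations
\[
F(f_L)(v_1,\dots,v_s)=0\,,\qquad v_1=1\in F(\one)\subset F(Y)
\]
form a planar system. The identity of $L$ solves it for~$Q$, so it is solvable for~$P$. This gives a $\Lambda_Y$-linear map $\eta$ with $\eta_\one=\id$, hence a linear form on $Z$ with $\lambda(1)=1$. Therefore $Z\ne0$, and $\lk M=\lk F(m^{(0)})$ links $P$ and~$Q$. This is~(iii). Finally, (iii) implies (i) by Proposition~\ref{prop-link}.

(c) Assume that all ranks agree. A system is solvable exactly when $f$ and the row matrix $(f\ \,g)$ have the same rank. So (ii) holds and $Z\ne0$.

Let $X$ be any object, and take $Y$ as in Lemma~\ref{lem-finite}. The ranks of $f_L$ and of the identity of $Y^{\oplus s}$ are the same for $P$ and~$Q$, so
\[
\dim\Hom_{\Lambda_Y}(L,F_Q(Y))=\dim\Hom_{\Lambda_Y}(L,F_P(Y))
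\]
for every finite-dimensional module~$L$. By a theorem of Auslander (see~\cite{Bo}), two finite-dimensional modules with this property are isomorphic. Hence there is a linear form $\lambda$ such that $(\lambda\otimes\id)u_X$ is bijective.

Let $\lk W$ be a rigid sublink of~$\lk F(X)$. The map $(\lambda\otimes\id)u_X$ sends $W'$ into~$W$, so $\dim W'\le\dim W$. The dual of $\lk F(X)/\lk W$ is a rigid sublink of $\lk F(X^\vee)$. The same inequality for this sublink reads
\[
\dim F_Q(X)-\dim W'\le\dim F_P(X)-\dim W\,.
\]
Since $\lk F(X)$ is square, so is~$\lk W$. Thus all objects of $\langle\lk M\rangle$ are square, and Proposition~\ref{prop-link} applies.
\end{proof}

\begin{coro}\label{coro-descent}
Being a twist and being a cocycle twist are equivalence relations on presentations. Each holds over $k$ if and only if it holds over a given extension field of~$k$.
\end{coro}

\begin{proof}
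The conditions in Theorem~\ref{thm-main} define equivalence relations. Torsors and cocycles extend to a larger field. Conversely, a network over $k$ is a network over the larger field, and its rank does not change.
\end{proof}

\begin{coro}
Let $A$ and $B$ be finitely generated algebras. There are a Hopf algebra coacting on $A$ and a two-cocycle $\sigma$ with $B\cong{}_\sigma A$ if and only if $A$ and $B$ admit presentations for which every network has the same rank.
\end{coro}

\begin{proof}
A finitely generated comodule algebra $A$ is generated by a finite-dimensional subcomodule~$M$. Take $R=\ker(T(M)\to A)$ and use Theorem~\ref{thm-main}\,(a) and~(c).
\end{proof}

\section{Twists of the affine space}\label{sec-affine}

\subsection{The classification}

Graded algebras will be connected and finitely generated in degree one. Such an algebra $A$ is \emph{regular of dimension}~$d$ (in the sense of Artin and Schelter) if it has global dimension $d<\infty$, and $\Ext^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$. A \emph{graded twist} of $A$ is a twist for a coaction that preserves the grading, that is, a twist of the presentation $(A_1,\ker(T(A_1)\to A))$. The following is known.

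\begin{thm}[{\cite[Th.~7.2.3]{RV}, \cite[Th.~H]{HNUVVW}, \cite[Th.~A and~C]{HNVVW}}]\label{thm-graded}
Let $A$ be Koszul and regular of dimension~$d$. A graded algebra $B$ is a graded twist of $A$ if and only if it is Koszul and regular of dimension~$d$. It is a graded cocycle twist of $A$ if and only if, in addition, it has the same Hilbert series as~$A$.
\end{thm}

The first two references assume $k=\bar k$, which is harmless by Corollary~\ref{coro-descent}. One passes from right to left coactions by taking opposite algebras.

By a \emph{filtered algebra} we mean an algebra $A$ with a finite-dimensional generating subspace $A_{\le1}$ containing~$1$. We put $A_{\le0}=k$ and $A_{\le n}=(A_{\le1})^n$. A coaction preserves the filtration when it has the affine form
\[
x_i\mapsto\sum_j a_{ij}\otimes x_j+b_i\otimes1
\]
on generators. The resulting twists are the \emph{filtered twists}. They are the twists of the presentation $(A_{\le1},\ker(T(A_{\le1})\to A))$.

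\begin{thm}\label{thm-pbw}
Let $A$ be a filtered algebra such that $\gr A$ is Koszul and regular. Then $A$ and $\gr A$ are filtered cocycle twists of each other.
\end{thm}

Before giving the proof we draw the consequences.

\begin{thm}[Presentation Theorem, Koszul Regular Case]\label{thm-affine}
Let $A$ be a filtered algebra such that $\gr A$ is Koszul and regular of dimension~$d$. A filtered algebra $B$ is a filtered twist of $A$ if and only if $\gr B$ is Koszul and regular of dimension~$d$. It is a filtered cocycle twist of $A$ if and only if, in addition, $\gr A$ and $\gr B$ have the same Hilbert series.
\end{thm}

\begin{proof}
By (T1) we have $\gr({}_\TT A)\cong{}_\TT(\gr A)$, so the conditions are necessary by Theorem~\ref{thm-graded}. For the converse, pass from $A$ to $\gr A$, then to~$\gr B$, and then to~$B$, using Theorems~\ref{thm-pbw} and~\ref{thm-graded} and Corollary~\ref{coro-descent}.
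\end{proof}

\begin{ex}[The Affine Space]
The cocycle twists of $k[x_1,\dots,x_n]$ under affine coactions are exactly the filtered algebras $B$ such that $\gr B$ is Koszul and regular with Hilbert series $(1-t)^{-n}$. Indeed, this series forces the dimension to be~$n$. Besides the quantum affine spaces of~\cite{GKM}, the list contains all their PBW deformations and all PBW deformations of the regular Sklyanin algebras. In particular it contains $U(\mathfrak g)$ for every Lie algebra $\mathfrak g$ of dimension~$n$.
\end{ex}

The rest of this section proves Theorem~\ref{thm-pbw}, by constructing a link. We may assume that the dimension $d$ of $\gr A$ is at least~$1$.

\subsection{The Koszul duals}

Put $M=A_{\le1}$ and $V=M/k$. Let $E=T(V^*)/((\gr A)_2^*)$ be the Koszul dual of~$\gr A$. It is Koszul, and by \cite[Prop.~5.10]{Sm} it is Frobenius with top component $E_d=k\nu$. Let $\epsilon:E\to k$ be the coefficient of~$\nu$. Choose homogeneous bases $(e_\alpha)$ and $(e^\alpha)$ of $E$ with $\epsilon(e^\alpha e_\beta)=\delta_{\alpha\beta}$, and put
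\[
\Delta(a)=\sum_\alpha ae_\alpha\otimes e^\alpha=\sum_\alpha e_\alpha\otimes e^\alpha a\,.
\]
This is a coassociative map of $E$-bimodules, for the outer actions on $E\otimes E$. We write $\Delta_{p,p'}:E_{p+p'-d}\to E_p\otimes E_{p'}$ for its components.

Identify $E_p$ with $E_{d-p}^*$ by $a\mapsto\epsilon(a\,\cdot\,)$. Since $\sum_\alpha\epsilon(ae_\alpha x)\,\epsilon(e^\alpha y)=\epsilon(ayx)$, the map $\Delta$ becomes the transpose of the product of the Koszul algebra~$E^{\mathrm{op}}$. In particular $\Delta_{p,p'}$ is injective for $p,p'\le d$.

\begin{lem}\label{lem-distr}
Let $C$ be a Koszul algebra and $n_1,\dots,n_m\ge1$. Let $L_i$ be the subspace of $C^*_{n_1}\otimes\dots\otimes C^*_{n_m}$ obtained by replacing the factors $i$ and $i+1$ by $C^*_{n_i+n_{i+1}}$. There is a basis of the whole space such that each $L_i$ is spanned by part of it. Moreover, $L_i\cap L_{i+1}$ is obtained by replacing three factors by $C^*_{n_i+n_{i+1}+n_{i+2}}$.
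\end{lem}

\begin{proof}
The space $C_n^*$ is the intersection of the subspaces $(C_1^*)^{\otimes a}\otimes C_2^*\otimes(C_1^*)^{\otimes b}$ of $(C_1^*)^{\otimes n}$. This gives the last assertion. It also shows that all the spaces considered are intersections of such subspaces, for $n=\sum n_i$. By Backelin's theorem these subspaces generate a distributive lattice, and so they are spanned by subsets of one basis; see \cite[Ch.~2, Th.~4.1 and Ch.~1, Prop.~7.1]{PP}.
\end{proof}

Let $\widetilde A=\bigoplus_nA_{\le n}z^n$ be the Rees algebra. The element $z$ is a central non-zero-divisor of degree one, and $\widetilde A/(z)=\gr A$. Hence $\widetilde A$ is Koszul, by the change-of-rings spectral sequence. Let $\tE$ be its Koszul dual, and choose $\delta\in\tE_1=M^*$ with $\delta(z)=1$. The next lemma is a form of Positselski's non-homogeneous duality \cite[Ch.~5]{PP}.

\begin{lem}
The algebra $E$ is a subalgebra of~$\tE$, and $\tE=E\oplus\delta E=E\oplus E\delta$. For $a\in E_p$ we have $a\delta\equiv(-1)^p\delta a$ modulo~$E$.
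\end{lem}

\begin{proof}
The relations of $\tE$ are the linear forms on~$\widetilde A_2$, viewed in $M^*\otimes M^*$. Those vanishing on $zM$ are the relations of~$E$. So there is a map $E\to\tE$; let $E'$ be its image. For each $\xi\in M^*$, some form on $\widetilde A_2$ takes the value $\xi(x)$ on $zx=xz$ for all $x\in M$. Taking $\xi\in V^*$ gives $\delta\xi+\xi\delta\in E'$, and taking $\xi=\delta$ gives $\delta^2\in E'$. Thus $\tE=E'+\delta E'=E'+E'\delta$. By Koszulity, the Hilbert series of $\tE$ is $1+t$ times that of~$E$. So $E'\cong E$ and the sums are direct.
\end{proof}

\subsection{An algebra of coefficients}

Let $\FF$ be the algebra generated by an invertible element $D$ and by the matrix coefficients of a degree-preserving linear map
\[
\varphi:\tE\to\FF\otimes E\,,
\]
subject only to $\varphi(1)=1\otimes1$ and $\varphi(\nu)=D\otimes\nu$. It is the free product of $k[D^{\pm1}]$ with a free algebra. For $s,t\in\FF$ and vectors $x,y$, put $(s\otimes x)\star(t\otimes y)=sD^{-1}t\otimes x\otimes y$. For $x,y\in\tE$, define
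\begin{align*}
\rho(x,y)&=\varphi(x)\varphi(y)-\varphi(xy)\in\FF\otimes E\,,\\
\tau(x,y)&=\sum_\alpha\varphi(xe_\alpha)\star\varphi(e^\alpha y)-\Delta\varphi(xy)\in\FF\otimes E\otimes E\,.
\end{align*}
Note that $\tau(xa,y)=\tau(x,ay)$ for $a\in E$. For $x,y\in E$, these expressions correspond to the two families of generating morphisms used in~\cite{RV}.

Let $\RR$ be the span of the coefficients of all $\rho(x,y)$ and $\tau(x,y)$, and let $I$ be the ideal it generates. Let $\FF'\subset\FF$ be the subalgebra generated by $D^{\pm1}$ and the coefficients of~$\varphi|_E$. Let $I'$ be the ideal of $\FF'$ generated by the coefficients of the $\rho(x,y)$ and $\tau(x,y)$ with $x,y\in E$.

\begin{prop}\label{prop-key}
We have $I\cap\FF'=I'$.
\end{prop}

As in the PBW theorem of \cite{BG,PP}, distributivity will reduce this to identities of length three. We need two filtrations.

\emph{Length.} Let $\FF_m$ be spanned by the products of powers of $D$ with at most $m$ coefficients of~$\varphi$. The class of an element of $\FF_m$ modulo $\FF_{m-1}$ is its \emph{symbol} of length~$m$. Put $\bE_q=\tE_q$ for $1\le q<d$, and $\bE_d=\tE_d/k\nu$. Then $\FF_m/\FF_{m-1}$ is the direct sum of the \emph{components}
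\begin{equation}\label{eq-component}
W=U\otimes U'\,,\qquad U=\bE_{q_1}\otimes\dots\otimes\bE_{q_m}\,,\qquad U'=E^*_{q_1}\otimes\dots\otimes E^*_{q_m}\,,
\end{equation}
indexed by degrees $1\le q_i\le d$ and by exponents $c_0,\dots,c_m\in\mathbb Z$. Here $x_1\otimes\dots\otimes x_m\otimes\lambda_1\otimes\dots\otimes\lambda_m$ is the symbol of
\[
D^{c_0}\varphi(x_1,\lambda_1)D^{c_1}\cdots\varphi(x_m,\lambda_m)D^{c_m}\,,\qquad\text{where }\varphi(x,\lambda)=(\id\otimes\lambda)\varphi(x)\,.
\]

\emph{Weight.} Filter $\tE$ by giving $E$ weight $0$ and $\delta$ weight~$1$. This induces a filtration on each~$W$, with $U'$ in weight~$0$. Until the end of the proof of Proposition~\ref{prop-key}, $\gr$ refers to this filtration. The maps $a\mapsto\delta^{q-p}a$ give
\begin{equation}\label{eq-grE}
\gr\bE_q=\bigoplus_pE_p\,,\qquad p\in\{q,q-1\}\,,\quad p\le d-1\,.
\end{equation}
Symbols of elements of $\FF'$ have weight~$0$.

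Let $\RR^\rho_{q,q'}$ be spanned by the coefficients of the $\rho(x,y)$ with $x\in\tE_q$ and $y\in\tE_{q'}$. Let $\RR^\tau_{q,q'}$ be spanned by the coefficients of the $\tau(x,y)$ along $E_q\otimes E_{q'}$. These spaces span~$\RR$. Finally, let $K_{q,q'}\subset\bE_q\otimes\bE_{q'}$ be spanned by the projections of the tensors $\sum_\alpha xe_\alpha\otimes e^\alpha y$ with $x,y\in\tE$.

\begin{lem}\label{lem-symbols}
The spaces $\RR^\rho_{q,q'}$ and $\RR^\tau_{q,q'}$ are zero unless $1\le q,q'\le d$. In this range, the symbol of length two maps them isomorphically onto
\[
(\bE_q\otimes\bE_{q'})\otimes E^*_{q+q'}\qquad\text{and}\qquad K_{q,q'}\otimes(E^*_q\otimes E^*_{q'})\,,
\]
in the components with exponents $(0,0,0)$ and $(0,-1,0)$ respectively. In terms of~\eqref{eq-grE},
\[
\gr K_{q,q'}=\bigoplus_{p,p'}\Delta_{p,p'}(E_{p+p'-d})\,.
\]
The symbols of weight $0$ come from relations with $x,y\in E$.
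\end{lem}

\begin{proof}
We have $\rho(x,y)=0$ if $q=0$, if $q'=0$, or if $q+q'>d$. In the other cases $q,q'<d$, and the assertion on $\RR^\rho_{q,q'}$ follows from the injectivity of $E^*_{q+q'}\to E^*_q\otimes E^*_{q'}$.

Now let $0\le q,q'\le d$. The space $\RR^\tau_{q,q'}$ is spanned by the coefficients of the $\tau(\delta^sa,\delta^t)$, where $s,t\in\{0,1\}$ and $a\in E_{p+p'-d}$, with $p=q-s$ and $p'=q'-t$.

If $p=d$, this element has the form $\tau(1,y)$. Its part along $E_d\otimes E$ vanishes, because $\varphi(\nu)=D\otimes\nu$ and the part of $\Delta(b)$ in $E_d\otimes E$ is $\nu\otimes b$. The case $p'=d$ is symmetric. Since $p+p'\ge d$, these two cases cover $q=0$ and $q'=0$.

In the remaining cases $p,p'\le d-1$. The projection of $\sum_\alpha\delta^sae_\alpha\otimes e^\alpha\delta^t$ then has leading term $\pm\Delta_{p,p'}(a)$, in the summand $E_p\otimes E_{p'}$ of $\gr(\bE_q\otimes\bE_{q'})$. Distinct pairs $(s,t)$ give distinct summands, and $\Delta_{p,p'}$ is injective. All the assertions follow.
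\end{proof}

Put $I_m=\sum_{a+b+2=m}\FF_a\RR\FF_b$. Then $I_m\subset\FF_m$, $I_1=0$ and $I=\bigcup_mI_m$.

Fix a component $W$ as in~\eqref{eq-component}. For $1\le i<m$ we define a subspace $W_i$ of~$W$. If $c_i=0$, we replace $E^*_{q_i}\otimes E^*_{q_{i+1}}$ by $E^*_{q_i+q_{i+1}}$. If $c_i=-1$, we replace $\bE_{q_i}\otimes\bE_{q_{i+1}}$ by $K_{q_i,q_{i+1}}$. Otherwise $W_i=0$. By Lemma~\ref{lem-symbols} there is a well-defined linear map
\[
\ell_i:W_i\to I_m/I_{m-1}
\]
sending the symbol of a product $arb$ to the class of~$arb$. Here $a\in\FF_{i-1}$, $b\in\FF_{m-i-1}$, and $r$ lies in $\RR^\rho_{q_i,q_{i+1}}$ or $\RR^\tau_{q_i,q_{i+1}}$ according to the value of~$c_i$. The symbol of $\ell_i(v)$ is~$v$. The images of the~$\ell_i$, for all $i$ and all components, span $I_m/I_{m-1}$.

\begin{lem}\label{lem-overlap}
For $i<j$ there is a subspace $W_{ij}\subset W_i\cap W_j$ on which $\ell_i=\ell_j$, and such that $\gr W_{ij}=\gr W_i\cap\gr W_j$.
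\end{lem}

\begin{proof}
We may assume that $c_i,c_j\in\{0,-1\}$. If $j>i+1$, we make both replacements at once. The resulting space is spanned by symbols of products $arbr'b'$ with $r,r'\in\RR$, and both maps send such a symbol to the class of the product.

If $j=i+1$, the other factors play no role, so we take $m=3$ and $c_0=c_3=0$. For homogeneous $x,y,w\in\tE$ we have
\begin{align*}
\rho(x,y)\varphi(w)-\varphi(x)\rho(y,w)&=\rho(x,yw)-\rho(xy,w)\,,\\
\sum_\alpha\rho(x,ye_\alpha)\star\varphi(e^\alpha w)-\varphi(x)\tau(y,w)&=\Delta\rho(x,yw)-\tau(xy,w)\,,\\
\tau(x,y)\varphi(w)-\sum_\alpha\varphi(xe_\alpha)\star\rho(e^\alpha y,w)&=\tau(x,yw)-\Delta\rho(xy,w)\,,
\end{align*}
and
\begin{multline*}
\sum_\alpha\tau(x,ye_\alpha)\star\varphi(e^\alpha w)-\sum_\alpha\varphi(xe_\alpha)\star\tau(e^\alpha y,w)\\
=(\id\otimes\Delta)\tau(x,yw)-(\Delta\otimes\id)\tau(xy,w)\,.
\end{multline*}
These are checked by expanding the definitions. The second and third use that $\Delta$ is a bimodule map, and the fourth uses coassociativity. They correspond in this order to $(c_1,c_2)=(0,0)$, $(0,-1)$, $(-1,0)$ and $(-1,-1)$.

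Take a coefficient of one of these identities along a homogeneous linear form. The right-hand side lies in~$I_2$. So the two terms on the left have the same symbol $v$ of length three, and if $v\in W$ we obtain $\ell_1(v)=\ell_2(v)$. Let $W_{12}$ be the span of these~$v$. In the four cases it is respectively
\begin{gather*}
U\otimes E^*_{q_1+q_2+q_3}\,,\qquad(\bE_{q_1}\otimes K_{q_2,q_3})\otimes(E^*_{q_1+q_2}\otimes E^*_{q_3})\,,\\
(K_{q_1,q_2}\otimes\bE_{q_3})\otimes(E^*_{q_1}\otimes E^*_{q_2+q_3})\,,\qquad K'\otimes U'\,,
\end{gather*}
where $K'$ is spanned by the projections of the tensors $\sum_{\alpha,\beta}xe_\alpha\otimes e^\alpha ye_\beta\otimes e^\beta w$.

The assertion on $\gr W_{12}$ follows from Lemma~\ref{lem-distr} in the first case, and is clear in the next two. In the last case, take $x=\delta^{s_1}a$, $y=\delta^{s_2}$ and $w=\delta^{s_3}$, where $a\in E$ and $s_h=q_h-p_h$. The leading term of the tensor is, up to sign, the part of $(\Delta\otimes\id)\Delta(a)$ in $E_{p_1}\otimes E_{p_2}\otimes E_{p_3}$. By Lemma~\ref{lem-distr} for~$E^{\mathrm{op}}$, these terms, tensored with~$U'$, span $\gr W_1\cap\gr W_2$.
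\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
It suffices to show that an element $g\in I_m\cap\FF'$, with $m\ge2$, lies in $I'+I_{m-1}$. Modulo $I_{m-1}$, write $g$ as a sum, over finitely many components~$W$, of expressions $\sum_i\ell_i(v_i)$ with $v_i\in W_i$. In each component $\sum_iv_i$ has weight~$0$, since it is a component of the symbol of~$g$.

The space $\gr W$ is a direct sum of spaces $(E_{p_1}\otimes\dots\otimes E_{p_m})\otimes U'$. Apply Lemma~\ref{lem-distr} to the first factor, with $C=E^{\mathrm{op}}$ and $n_i=d-p_i\ge1$. Apply it also to the second, with $C=E$ and $n_i=q_i\ge1$. By Lemma~\ref{lem-symbols}, the tensor products of the resulting bases form a homogeneous basis of $\gr W$ in which every $\gr W_i$ is a coordinate subspace.

Suppose that the largest weight $n$ of the $v_i$ is positive. Their classes $\bar v_i\in\gr_nW_i$ have sum zero. Working one basis vector at a time, we find $\bar v_{ij}\in\gr_nW_i\cap\gr_nW_j$ such that
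\[
\bar v_i=\sum_{j>i}\bar v_{ij}-\sum_{j<i}\bar v_{ji}\,.
\]
By Lemma~\ref{lem-overlap} we can lift $\bar v_{ij}$ to~$W_{ij}$ and subtract the corresponding sum from each~$v_i$. This lowers~$n$, and changes neither $\sum_iv_i$ nor $\sum_i\ell_i(v_i)$.

So we may assume that all $v_i$ have weight~$0$. By the last assertion of Lemma~\ref{lem-symbols}, each $\ell_i(v_i)$ is then represented by an element of~$I'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-pbw}}

By Proposition~\ref{prop-key}, $Z'=\FF'/I'$ is a subalgebra of $Z=\FF/I$. Sending $D$ to $1$ and $\varphi|_E$ to the identity of $E$ defines a character $\chi:Z'\to k$. In particular $Z\ne0$.

Consider the links $\lk E_p=(E_p,E_p,\varphi)$ over~$Z'$. The link $\lk D=\lk E_d$ has matrix~$(D)$, and so is invertible for the tensor product. The relations $\rho=0$ and $\tau(1,1)=0$ show that the product and $\Delta(1)$ define morphisms
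\[
\lk E_{d-p}\otimes\lk E_p\to\lk D\qquad\text{and}\qquad\one\to\lk E_p\otimes\lk D^{-1}\otimes\lk E_{d-p}\,.
\]
As $(e_\alpha)$ and $(e^\alpha)$ are dual bases, it follows that ${}^\vee\lk E_p=\lk D^{-1}\otimes\lk E_{d-p}$ and $\lk E_{d-p}^\vee=\lk E_p\otimes\lk D^{-1}$. Thus the links $\lk D^a\otimes\lk E_p\otimes\lk D^b$ are closed under both duals. They are therefore rigid over~$Z'$, and also over~$Z$.

In degree one, $\varphi$ is a map $M^*\to Z\otimes V^*$; let $u:V\to Z\otimes M$ be its transpose. Since $\varphi:\tE\to Z\otimes E$ is an algebra map, $u\otimes u$ sends the quadratic relations of $\gr A$ to zero in $Z\otimes\widetilde A_2$. Setting $z=1$, we obtain a filtration-preserving algebra map
\[
u:\gr A\to Z\otimes A\,,
\]
and hence links $\lk A_n=((\gr A)_{\le n},A_{\le n},u)$.

The link $\lk V=\lk A_1/\lk A_0$ has the transposed matrix of~$\lk E_1$. The quadratic relations of $\gr A$ form a sublink $\lk S\subset\lk V\otimes\lk V$ having the transposed matrix of~$\lk E_2$. So $\lk V$ and $\lk S$ are rigid. By Lemma~\ref{lem-rigid} the following links are rigid in turn: the quotients
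\[
\lk A_n/\lk A_{n-1}=\lk V^{\otimes n}\Big/\sum_{a+b+2=n}\lk V^{\otimes a}\otimes\lk S\otimes\lk V^{\otimes b}\,,
\]
the links~$\lk A_n$, and the kernels of the maps $T_n(\lk A_1)\to\lk A_n$. Therefore $\lk A_1$ links the presentations of the filtered algebras $A$ and~$\gr A$.

It remains to check that the objects of $\langle\lk A_1\rangle$ are square. As $\lk A_1$ is an extension of $\lk V$ by~$\one$, every simple object is a subquotient of a tensor product $\lk Y$ of iterated duals of~$\lk V$. The matrix of $\lk Y$ and its inverse have entries in~$Z'$. By restriction, the same holds for each rigid sublink of~$\lk Y$. Applying $\chi$ to the matrix of such a sublink gives an invertible matrix over~$k$, so the sublink is square. Hence the simple objects are square, and so are all objects. We conclude by Proposition~\ref{prop-link} and Corollary~\ref{coro-descent}. \qed

\section{An undecidable problem}\label{sec-undecidable}

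For algebras that are both Koszul and regular, the dimension and the Hilbert series decide the twisting problem. We now show that no computable invariants can do so when one of the two hypotheses is dropped.

\begin{thm}\label{thm-undecidable}
Assume that $\operatorname{char}k\ne2$. For none of the following classes is there an algorithm deciding whether two of its members, given by finitely many relations with integer coefficients, are twists of each other:
\begin{enumerate}
\item[(a)] Koszul algebras, with graded twists;
\item[(b)] regular algebras of dimension three, with graded twists;
\item[(c)] finite-dimensional algebras, with twists for arbitrary coactions.
\end{enumerate}
The same holds for cocycle twists.
\end{thm}

Consequently there is no computable bound on the size of the networks needed in Theorem~\ref{thm-main}. The proof encodes the word problem by a central sign. This idea is due to Slofstra~\cite{Sl}, and underlies the undecidability of quantum isomorphism of graphs~\cite{AMR}.

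\subsection{Encoding a word}

Fix a torsion-free finitely presented group $G$ with unsolvable word problem~\cite{CM}. For a word~$\gamma$, let $Z_\gamma$ be obtained from $k[G]$ by adjoining a unit $h$ with $h\gamma=-\gamma h$. If $\gamma=1$ in~$G$, then $Z_\gamma=0$. If $\gamma\ne1$, let $J$ generate $\mathbb Z/2$. The relations $hJh^{-1}=J$ and $h\gamma h^{-1}=J\gamma$ then define an HNN extension $\widetilde G$ of $G\times\mathbb Z/2$, in which $J$ is central of order two. So $Z_\gamma=k[\widetilde G]/(J+1)\ne0$.

By naming inverses and initial subwords of the relations, we can effectively present $Z_\gamma$ by invertible generators $g_1,\dots,g_n$ and relations of the form $g_ag_b=\pm g_c$, among them $g_1g_1=g_1$. Consider the equations
\begin{equation}\label{eq-system}
x_ay_1=x_1y_a\quad(1\le a\le n)\,,\qquad x_ay_b=\pm x_cy_1\quad\text{for each relation }g_ag_b=\pm g_c\,.
\end{equation}
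They have a solution in units of a non-zero algebra if and only if $\gamma\ne1$. Indeed, $x_a=y_a=g_a$ is a solution in~$Z_\gamma$. Conversely, for any solution the units $x_1^{-1}x_a=y_ay_1^{-1}$ satisfy the relations of~$Z_\gamma$.

Let $V$ have the basis $x_1,\dots,x_n,y_1,\dots,y_n,s_1,\dots,s_{2n}$. Let $r'_1,\dots,r'_l\in V\otimes V$ be the differences of the two sides of the equations~\eqref{eq-system}, together with the monomials
\[
s_is_{i+1}\quad(1\le i<2n)\,,\qquad x_as_a\,,\quad s_{n+a}y_a\quad(1\le a\le n)\,.
\]
Define $r_1,\dots,r_l$ in the same way after replacing every sign $\pm$ by~$+$. Let $R'$ and $R$ be the spans of these two families.

A link is \emph{diagonal} if it has a diagonal matrix whose diagonal entries are units. Such a link $\lk M$ is rigid. All objects of $\langle\lk M\rangle$ are then square, since their composition factors are one-dimensional on both sides.

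\begin{lem}\label{lem-encode}
\begin{enumerate}
\item[(i)] If $\gamma\ne1$, there are a diagonal link $(V,V,u)$ over $Z_\gamma$ and units $c_j$ such that $(u\otimes u)(r'_j)=c_j\otimes r_j$ for all~$j$. In particular $(R',R)$ is a rigid sublink.
\item[(ii)] Let $U$ be a space containing~$V$. If there is a rigid link $\lk U=(U,U,u)$ such that $(R',R)$ is a rigid sublink of $\lk U\otimes\lk U$, then $\gamma\ne1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Attach the unit $g_a$ to $x_a$ and~$y_a$, and the unit $1$ to each~$s_i$.

(ii) We use Lemmas~\ref{lem-rigid} and~\ref{lem-support} repeatedly. Each computation of a support below gives the same result for $R$ and for~$R'$.

The sum of the two supports of $R$ is~$V$, and their intersection is the span $S$ of the~$s_i$. So $V$ and $S$ are rigid sublinks. Let $S_{\ge i}$ and $S_{\le i}$ be spanned by the $s_j$ with $j\ge i$ and $j\le i$ respectively. The right support of $R\cap(S_{\ge i}\otimes S)$ is $S_{\ge i+1}$, and the left support of $R\cap(S\otimes S_{\le i})$ is $S_{\le i-1}$. By induction and intersection, each line $ks_i$ is a rigid sublink.

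Modulo~$S$, the left support of $R\cap(V\otimes s_a)$ is~$kx_a$, and the right support of $R\cap(s_{n+a}\otimes V)$ is~$ky_a$. Hence $u$ induces on $V/S$ a diagonal link, say $x_a\mapsto\alpha_a\otimes x_a$ and $y_a\mapsto\beta_a\otimes y_a$.

The linear form on $(V/S)^{\otimes2}$ sending every monomial to $1$ vanishes on the image of~$R$. Applying it to the images of the $r'_j$ under $u\otimes u$, we see that the units $\alpha_a$ and $\beta_a$ solve~\eqref{eq-system}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-undecidable}}

In each class we construct from $\gamma$ two algebras that are cocycle twists of each other if $\gamma\ne1$, and are not twists of each other if $\gamma=1$.

\smallskip
\emph{Case (a).} Take $T(V)/(R)$ and $T(V)/(R')$. For any degree-lexicographic order, the leading words of the quadratic relations are the listed monomials and some words~$x_ay_b$. No leading word ends with an $x$ or begins with a~$y$. So only monomial relations overlap, and there is a quadratic Gr\"obner basis. Both algebras are therefore Koszul \cite[Ch.~4, Th.~3.1]{PP}. We conclude by Lemma~\ref{lem-encode}, Proposition~\ref{prop-link} and Theorem~\ref{thm-main}\,(b).

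\smallskip
\emph{Case (b).} Let $U_0$ be spanned by $V$ and new letters $p,q_1,\dots,q_l$. Let $U$ be spanned by the letters $v$ of $U_0$ and by copies~$v^*$, and put $v^{**}=v$. Let $M=U\oplus kt$ and $N=\dim M$. Put
\[
\kappa=\sum_vvv^*\,,\qquad\theta=\sum_jp\,q_j\,r_j\,,
\]
where $v$ runs over all letters of~$U$. Let $w\in M^{\otimes5}$ be the sum of the five cyclic rotations of $t^3\kappa+t\theta$. Summing now over the letters of~$M$, write
\begin{equation}\label{eq-potential}
w=\sum_vv\,w_v=\sum_vw_v\,v=\sum_{v,v'}v\,\Theta_{vv'}\,v'\,.
\end{equation}
Let $A$ be the quotient of $T(M)$ by the relations~$w_v$. Define $w'$ and $A'$ likewise from the~$r'_j$.

We check that $A$ is regular; the same argument applies to~$A'$. Use a degree-lexicographic order in which $t$ is the largest letter, and let $v_1$ be the next one. The leading word of $w_v$ is $t^3v^*$ for $v\ne t$, and that of $w_t$ is $t^2v_1v_1^*$. The only overlap is $t^3v_1v_1^*$. It is resolved by the identity $\sum vw_v=\sum w_vv$, in which all terms other than $tw_t$ and $w_{v_1^*}v_1^*$ have smaller leading words. So the $w_v$ form a Gr\"obner basis.

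No leading word begins with a letter of~$U$, so there are no longer chains of overlaps. Anick's resolution~\cite{An} of $k$ is thus
\[
0\to A(-5)\to A(-4)^N\to A(-1)^N\to A\,.
\]
It is minimal for degree reasons, so the minimal resolution has this shape on both sides. By~\eqref{eq-potential}, for right modules its maps may be taken to be the column of the letters, the matrix~$\Theta$ and the row of the letters. For left modules they are the same matrices in the opposite order. The two resolutions are dual to each other, so $A$ is regular of dimension three.

Suppose that $\gamma\ne1$. Extend the link of Lemma~\ref{lem-encode}\,(i) by attaching $1$ to $t$ and~$p$, the unit $c_j^{-1}$ to~$q_j$, and to $v^*$ the inverse of the unit attached to~$v$. For each word used to define $t^3\kappa+t\theta$, the product of the units is~$\pm1$. This product is therefore unchanged by rotation, and $u^{\otimes5}(w')=1\otimes w$. The spaces of relations are supports of $w'$ and~$w$, so they form a rigid sublink. By Proposition~\ref{prop-link}, $A'$ is a cocycle twist of~$A$.

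Conversely, suppose that $A'$ is a graded twist of~$A$. Then there is a rigid link $(M,M,u)$ for which the spaces of quartic relations form a rigid sublink. If $L$ is the span of the~$w_v$, then $(M\otimes L)\cap(L\otimes M)=kw$, because there is only one overlap. So $(kw',kw)$ is a rigid sublink.

Let $C$ be the left support of $w$ in $M^{\otimes2}\otimes M^{\otimes3}$. Contracting the last three factors against the words $v^*t^2$ and $vv^*t$ gives $tv$ and~$t^2$. Hence
\[
t\otimes M\subset C\subset t\otimes M+M\otimes t+k\kappa+U_0\otimes U_0\,.
\]
The image of $\kappa$ in $U\otimes(U/U_0)$ has rank greater than one. It follows that $\{x\mid x\otimes M\subset C\}=kt$. The same holds for~$w'$, so $kt$ is a rigid sublink and $U\cong M/kt$ carries a rigid link. The image of $w$ in $M\otimes U^{\otimes4}$ is $t\otimes\theta$, whose support in the last two factors is~$R$. Likewise $w'$ gives~$R'$. By Lemma~\ref{lem-encode}\,(ii), $\gamma\ne1$.

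\smallskip
\emph{Case (c).} Let $U=V\oplus ko_1\oplus ko_2$, and take $A=T(U)/(R,U^{\otimes3})$ and $A'=T(U)/(R',U^{\otimes3})$. If $\gamma\ne1$, we attach the unit $1$ to $o_1$ and~$o_2$, and see as before that $A'$ is a cocycle twist of~$A$.

Conversely, suppose that $A'\cong{}_\TT A$ for some coaction. Apply Theorem~\ref{thm-main} to the presentations whose spaces of generators are $A$ and $A'$ themselves. We obtain a rigid link $\lk A=(A',A,u)$ for which the product is a morphism.

The dual ${}^\vee\lk A$ is a right $\lk A$-module, by $(\xi a)(b)=\xi(ab)$. The space $\Hom_A(A^*,A)$ consists of the $\psi\in A\otimes A^{**}$ such that $\psi\otimes A^*\otimes A$ lies in the kernel of the morphism
\[
\psi\otimes\xi\otimes a\mapsto\psi(\xi a)-\psi(\xi)a\,.
\]
By Lemma~\ref{lem-support} it defines a rigid link. Hence the sum $\mathfrak t$ of the images of all $A$-linear maps $A^*\to A$, paired with its analogue for~$A'$, is a rigid sublink of~$\lk A$.

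Let $\mathfrak m$ be the radical of~$A$. We have $\mathfrak t\ne0$, because $A^*$ has the quotient $k$ and $A$ has the submodule~$k$. Since $o_1A\cap o_2A=0$, the space $A^*$ is spanned by forms $\xi$ with $\xi o_1=0$ or $\xi o_2=0$. As $ao_i=0$ implies $a\in\mathfrak m^2$, we get $\mathfrak t\subset\mathfrak m^2$. Therefore $\mathfrak m=\{a\mid a\mathfrak t=0\}$.

The same holds in~$A'$, so the radicals form a rigid sublink. Then $U=\mathfrak m/\mathfrak m^2$ carries a rigid link, and $(R',R)$ is the kernel of the product $U\otimes U\to\mathfrak m^2$. By Lemma~\ref{lem-encode}\,(ii), $\gamma\ne1$. \qed

\begin{Rem}
The ideal $\mathfrak t$ also shows that Koszulity alone does not suffice in Theorem~\ref{thm-pbw}. Take $A=k\times k\times k$ with $A_{\le1}=A$. Then $\gr A=k[x,y]/(x,y)^2$ is Koszul. The ideal $\mathfrak t$ is the whole algebra for~$A$, but is proper for~$\gr A$. So these two algebras are not twists of each other.
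\end{Rem}

\begin{thebibliography}{99}

\bibitem{An} D. J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986), 641--659.

\bibitem{AMR} A. Atserias, L. Man\v{c}inska, D. E. Roberson, R. \v{S}\'amal, S. Severini, A. Varvitsiotis, \emph{Quantum and non-signalling graph isomorphisms}, J. Combin. Theory Ser. B 136 (2019), 289--328.

\bibitem{BM} E. J. Beggs, S. Majid, \emph{Quantization by cochain twists and nonassociative differentials}, J. Math. Phys. 51 (2010), 053522.

\bibitem{Bi} J. Bichon, \emph{Hopf-Galois objects and cogroupoids}, Rev. Un. Mat. Argentina 55 (2014), 11--69; arXiv:1006.3014.

\bibitem{Bo} K. Bongartz, \emph{A generalization of a theorem of M. Auslander}, Bull. London Math. Soc. 21 (1989), 255--256.

\bibitem{BG} A. Braverman, D. Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J. Algebra 181 (1996), 315--328.

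\bibitem{CS} A. Chirvasitu, S. P. Smith, \emph{Exotic elliptic algebras of dimension 4}, Adv. Math. 309 (2017), 558--623.

\bibitem{CM} D. J. Collins, C. F. Miller III, \emph{The word problem in groups of cohomological dimension 2}, in: Groups St Andrews 1997 in Bath, I, London Math. Soc. Lecture Note Ser. 260, 1999, 211--218.

\bibitem{EG} P. Etingof, S. Gelaki, \emph{On cotriangular Hopf algebras}, Amer. J. Math. 123 (2001), 699--713.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{GKM} P. Guillot, C. Kassel, A. Masuoka, \emph{Twisting algebras using non-commutative torsors: explicit computations}, Math. Z. 271 (2012), 789--818; arXiv:0911.5287.

\bibitem{HNUVVW} H. Huang, V. C. Nguyen, C. Ure, K. B. Vashaw, P. Veerapen, X. Wang, \emph{Twisting Manin's universal quantum groups and comodule algebras}, Adv. Math. 445 (2024), 109651; arXiv:2209.11621.

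\bibitem{HNVVW} H. Huang, V. C. Nguyen, K. B. Vashaw, P. Veerapen, X. Wang, \emph{Quantum-symmetric equivalence for superpotential algebras}, arXiv:2507.05612.

\bibitem{MR} L. Man\v{c}inska, D. E. Roberson, \emph{Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs}, arXiv:1910.06958.

\bibitem{PP} A. Polishchuk, L. Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{Pr} M. Prest, \emph{Purity, spectra and localisation}, Cambridge Univ. Press, 2009.

\bibitem{RV} T. Raedschelders, M. Van den Bergh, \emph{The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary}, Adv. Math. 305 (2017), 601--660.

\bibitem{RV2} T. Raedschelders, M. Van den Bergh, \emph{The Tannaka--Krein formalism and (re)presentations of universal quantum groups}, arXiv:1806.02758.

\bibitem{Sl} W. Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. 33 (2020), 1--56.

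\bibitem{Sm} S. P. Smith, \emph{Some finite dimensional algebras related to elliptic curves}, in: Representation theory of algebras and related topics, CMS Conf. Proc. 19, 1996, 315--348.

\bibitem{Ul} K.-H. Ulbrich, \emph{Fibre functors of finite dimensional comodules}, Manuscripta Math. 65 (1989), 39--46.

\end{thebibliography}

\end{document}
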